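# SL₂-Orbits of Mixed Hodge Structure with Arbitrary Weight Filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pearlstein extended Schmid's SL₂-orbit theorem to two types of admissible nilpotent orbit, and conjectured that it holds for all of them. We prove the theorem for every weight filtration, with an error term which lies in weights $\le -3$ and cannot be improved. We then determine exactly which vanishing conditions on the Hodge numbers imply the conjecture: the Hodge diamond must avoid one explicit family of configurations.

## §1. Introduction

When a family of smooth projective varieties degenerates over a punctured disk, its periods are approximated by a nilpotent orbit $e^{zN}.F$. Schmid's SL₂-orbit theorem [S], [CKS] compares this orbit with one that comes from a representation of $\mathrm{SL}_2(\mathbb R)$. If the fibers are open or singular, one obtains instead an admissible nilpotent orbit [SZ] in a classifying space $\mathcal M$ of graded-polarized mixed Hodge structure, which is homogeneous under a Lie group $\mathrm G$ (cf. §2). In [P, §1], Pearlstein conjectured that Schmid's theorem carries over to every such orbit, in the following form.

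**(P)** *There are a split orbit $e^{zN}.\tilde F$ and a $\mathrm G$-valued function $g(y)$, defined for large $y$, such that $e^{iyN}.F=g(y)e^{iyN}.\tilde F$, and such that $g$ and $g^{-1}$ have convergent expansions $\sum_{k\ge0}A_ky^{-k}$ with $(\operatorname{ad}N)^{k+1}A_k=0$.*

By solving a generalization of Nahm's equations, he proved (P) in two cases [P, Theorem (4.2)]:

- (I) the nonzero Hodge numbers lie in two adjacent weights;
- (II) they lie in weight $2k-1$ and in the types $(k,k)$ and $(k-1,k-1)$.

Kato, Nakayama and Usui [KNU1] later proved an SL₂-orbit theorem for all weight filtrations and any number of variables. They show that the orbit converges after twisting by a torus, and that the canonical splitting of the weight filtration has a convergent expansion. The twist is not an isometry of the mixed Hodge metric (cf. [HP]), and their theorem does not assert (P). It is known that long weight filtrations behave differently from pure ones: see the examples in [KNU1], and the failure of the norm estimates for higher normal functions in [PP]. The examples of §8 are of this kind, and we claim no priority for the bare fact that (P) can fail.

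In this article we find the correct general form of (P), and the range of Hodge types in which it needs no correction. For **every** admissible nilpotent orbit we construct a distinguished function $g(y)=\sum g_ky^{-k}$ which carries the split orbit isometrically onto the given one and satisfies
$$(\operatorname{ad}N)^{k+j}g_k\ \text{ lowers $W$ by at least } j+2\qquad(j\ge1,\ k+j\ge0)$$
[Theorem (4.1)]. We also find the exact domain of convergence of this series.

Let $L$ be the *width* of $W$, the difference between its largest and smallest weights. Then (P) holds whenever $L\le2$. For $L\geq 3$, the function $g$ has a pole of order at most $L-2$. This order is optimal for each $L$, even among all split orbits and all $\mathrm G$-valued functions which are bounded on $Gr^W$ [Theorem (4.2)].

Conditions (I) and (II) have the form "$h^{p,q}=0$ unless $(p,q)\in\Sigma$". We prove that such a condition implies (P) **if and only if** $\Sigma$ contains no *hourglass*, that is, no set
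$$\{(p+i,q+j): i,j\ge0,\ i+j=a\}\ \cup\ \{(p-1-i,q-1-j): i,j\ge0,\ i+j=b\}\tag{1.1}$$
with $a,b\ge0$ and $a+b\ge1$ [Theorem (4.4)]. A second forbidden configuration decides when the isometric function $g$ itself satisfies (P) [Theorem (4.5)].

As in [S] and [CKS], the proof expands a horizontal lift in powers of $y^{-1/2}$ and bounds the representations of $sl_2$ which occur in each coefficient. The rescaling we use also underlies [KNU1] and [SS]. The main new ingredient is a pair of filtrations adapted to the whole of $N$, whose quotient is small enough that the equation can be solved there by hand (§6).

To illustrate, the results cover $H^2$ of any family of smooth varieties, or of proper varieties, since there $L\le2$. On the other hand, take an admissible extension of $\mathbb R(0)$ by a pure variation of weight $\le-3$ whose local monodromy does not split. Then (P) fails for all but at most one of the coordinates $e^{-2\pi c}s$, $c\in\mathbb R$, on the disk [Theorem (8.1)].

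## §2. Preliminary Remarks

Fix a real vector space with complexification $V$, a weight filtration $W$, graded polarizations $Q$, and Hodge numbers $h^{p,q}$. Let $\mathcal M$ be the corresponding classifying space. We say that $\mathcal M$, or an orbit in $\mathcal M$, is *supported in* $\Sigma\subset\mathbb Z^2$ if $h^{p,q}=0$ outside $\Sigma$.

Let $\mathrm G_{\mathbb R}$ be the group of real automorphisms which preserve $W$ and $Q$, and let $\mathfrak g$ be its complexified Lie algebra. Let $\mathrm{Lie}_{-j}$ be the space of complex endomorphisms which lower $W$ by at least $j$. Following [P], put
$$\mathrm G=\mathrm G_{\mathbb R}\exp(\mathrm{Lie}_{-1}),\qquad \mathbf H=\mathrm G_{\mathbb R}\exp(\mathrm{Lie}_{-2}),\qquad \mathfrak h=\operatorname{Lie}\mathbf H .$$

**Theorem 2.1** ([CKS, §2]; cf. [P, §2]). *A mixed Hodge structure $(F,W)$ has a unique bigrading $I^{p,q}_{(F,W)}$ which splits $F$ and $W$ and satisfies $\overline{I^{p,q}}\equiv I^{q,p}$ modulo $\bigoplus_{r<q,s<p}I^{r,s}$. It is functorial. The algebra $\Lambda_{(F,W)}=\bigoplus_{r,s<0}gl(V)^{r,s}$ is defined over $\mathbb R$. Moreover:*

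*(a) If $g=g_{\mathbb R}e^{\lambda}$, where $g_{\mathbb R}$ is real and preserves $W$, and $\lambda\in\Lambda_{(F,W)}$, then $I^{p,q}_{(g.F,W)}=g.I^{p,q}_{(F,W)}$.*

*(b) There is a unique real $\delta\in\Lambda_{(F,W)}$ such that $(e^{-i\delta}.F,W)$ is split over $\mathbb R$.*

The *mixed Hodge metric* at $F\in\mathcal M$ makes the $I^{p,q}$ orthogonal and induces the Hodge metric on $Gr^W$. An element of $\mathrm G$ which carries one bigrading to another is therefore an isometry between the two metrics.

**Lemma 2.2.** *Let $U$ be a mixed Hodge structure with weights $\le0$. Put $\Lambda=\bigoplus_{p,q<0}I^{p,q}$, and let $\pi:U\to(Gr_0^WU)^{0,0}$ be the projection. Then*
$$U_{\mathbb R}\oplus\Lambda_{\mathbb R}\oplus F^0\to U\oplus(Gr^W_0U)^{0,0}_{\mathbb R},\qquad(x,\lambda,\phi)\mapsto(x+i\lambda-\phi,\ \pi x)$$
*is bijective.*

*Proof.* Both sides are exact functors of $U$, so we may assume that $U$ is pure. In negative weight, $U=F^0\oplus\bar F^0\oplus\Lambda$. In weight zero, $\Lambda=0$, $U=U_{\mathbb R}+F^0$ and $U_{\mathbb R}\cap F^0=U^{0,0}_{\mathbb R}$. ∎

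## §3. Split Orbits

An *admissible nilpotent orbit* $e^{zN}.F$ is given by a nilpotent $N\in\mathfrak g_{\mathbb R}$ with $NF^p\subset F^{p-1}$, such that $e^{zN}.F\in\mathcal M$ for $\operatorname{Im}z\gg0$ and the relative weight filtration ${}^rW$ of $(N,W)$ exists. Then $(F,{}^rW)$ is a mixed Hodge structure, and $N$ is a $(-1,-1)$-morphism of it [SZ]. The orbit is *split* if $(F,{}^rW)$ is split over $\mathbb R$.

In general, Theorem (2.1b) applied to $(F,{}^rW)$ gives $F=e^{i\delta}.\hat F$. Here $\delta\in\mathfrak g_{\mathbb R}$ commutes with $N$, and $e^{zN}.\hat F$ is a split orbit which lies in $\mathcal M$ for all $\operatorname{Im}z>0$ [CKS, §3]. Types with respect to $(\hat F,{}^rW)$ will be called *limit types*. Let $\hat Y$ and $\Theta$ act on limit type $(p,q)$ by $p+q$ and $p-q$ respectively.

**Theorem 3.1** (Deligne; see [KP], [P, Theorem (3.16)], [BP]). *There is a unique grading $Y$ of $W$ commuting with $\hat Y$ which has the following property. Write $N=\sum_{k\ge0}N_{-k}$ with $[Y,N_{-k}]=-kN_{-k}$, and put $H=\hat Y-Y$. Then $(N_0,H)$ extends to an $sl_2$-triple $(N_0,H,N_0^+)$ commuting with $Y$, and each nonzero $N_{-k}$ with $k>0$ is a highest weight vector of weight $k-2$. In particular, $N_{-1}=0$.*

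*The grading $Y$ is real and preserves limit types, and the triple lies in $\mathfrak g_{\mathbb R}$.*

These operators act on $gl(V)$ by the adjoint action, and we write $N^k.A$ for $(\operatorname{ad}N)^kA$. Put
$$F_o=e^{iN_0}.\hat F,\qquad F_1=e^{iN}.\hat F .$$
The mixed Hodge structure $(F_o,W)$ is split by $Y$.

A *string* is an irreducible complex $sl_2$-submodule of $V$ or $gl(V)$ on which $Y$ and $\Theta$ are scalars. Suppose that it has highest weight $m$, and that its lowest weight vector has limit type $(r,s)$. Identify it with the polynomials in $u$ of degree $\le m$, so that $N_0=\partial_u$. Since $e^{\pm iN_0}$ is a translation,
$$u^j\ \text{has limit type }(r+j,s+j),\qquad (u+i)^j(u-i)^{m-j}\ \text{has $F_o$-type }(r+j,s+m-j).\tag{3.2}$$
In particular, $H$ has only the $F_o$-types $(1,-1)$ and $(-1,1)$.

By (3.2), the string through $N_{-k}$, $k\geq 2$, lies in $\Lambda_{(F_o,W)}$. Hence $e^{iN}e^{-iN_0}\in\exp\Lambda_{(F_o,W)}$, and this element carries the bigrading of $(F_o,W)$ to that of $(F_1,W)$.

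Call a subspace of $\mathfrak g$ *stable* if it is defined over $\mathbb R$ and preserved by $sl_2$, $Y$, $\Theta$ and $N$. A stable subspace is a sum of strings and is preserved by $e^{iN}e^{-iN_0}$. It is therefore a sub-mixed Hodge structure of $(\mathfrak g,F_1,W)$.

**Lemma 3.3.** *If $e^{zN}.\tilde F$ is another split orbit in $\mathcal M$, there is $g_o\in\mathrm G_{\mathbb R}$ commuting with $N$ such that $(g_o^{-1}.\tilde F,{}^rW)$ has grading $\hat Y$.*

*Proof.* The two gradings differ by an element of the nilpotent algebra $\mathfrak n=\mathfrak g_{\mathbb R}\cap\ker(\operatorname{ad}N)\cap{}^rW_{-1}\mathfrak g$. Since $\operatorname{ad}\hat Y$ has negative eigenvalues on $\mathfrak n$, we have $\operatorname{Ad}(\exp\mathfrak n)\hat Y=\hat Y+\mathfrak n$. ∎

## §4. SL₂-Orbit Theorem

**Theorem 4.1 (SL₂-Orbit Theorem).** *Let $e^{zN}.F$ be any admissible nilpotent orbit, and write $F=e^{i\delta}.\hat F$. There is a unique germ at $y=\infty$ of a smooth $\mathrm G$-valued function $g$ such that*

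1. *$g(y)$ carries each $I^{p,q}_{(e^{iyN}.\hat F,W)}$ onto $I^{p,q}_{(e^{iyN}.F,W)}$;*
2. *$g^{-1}dg/dy$ has no component of type $(0,0)$ at $(e^{iyN}.\hat F,W)$;*
3. *$y^{H/2}g(y)y^{-H/2}\to1$ on $Gr^W$.*

*This function has the following properties.*

*(a) It takes values in $\mathbf H$, satisfies $e^{iyN}.F=g(y)e^{iyN}.\hat F$, and is an isometry between the two mixed Hodge metrics.*

*(b) There are convergent Laurent expansions $g=\sum g_ky^{-k}$ and $g^{-1}=\sum f_ky^{-k}$, and*
$$(\operatorname{ad}N)^{k+j}g_k,\ \ (\operatorname{ad}N)^{k+j}f_k\ \in\ \mathrm{Lie}_{-j-2}\qquad(j\ge1,\ k+j\ge0).$$
*In particular, if $d=\max(L-2,0)$, then $g_k=f_k=0$ for $k<-d$, and $(\operatorname{ad}N)^{k+d+1}$ kills $g_k$ and $f_k$ for $k\ge -d$.*

*(c) $\displaystyle e^{i\delta}=\sum_{k\ge0}\frac{(-i)^k}{k!}(\operatorname{ad}N)^kg_k$.*

*(d) Let $\Omega$ be the finite set consisting of $0$ and those $y\in\mathbb C$ for which $e^{iyN}.F$ and $e^{-iyN}.\bar F$ fail to be $k$-opposed on some $Gr^W_k$. Put $y_0=\max_{y\in\Omega}|y|$. Both series converge for $|y|>y_0$ and diverge for $0<|y|<y_0$, and (a) holds on all of $(y_0,\infty)$.*

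Conditions (1) and (2) say that $g(y)e^{iyN}e^{-iyN_0}y^{-H/2}$ is a horizontal lift in the sense of [P, §6]. It therefore solves the generalized Nahm equation [P, (6.12)].

The next result shows that neither $d$ nor any of the indices $-j-2$ in (b) can be improved.

**Theorem 4.2.** *For every $L\ge3$ there is an admissible nilpotent orbit $e^{zN}.F$ of width $L$ with the following property. Suppose that $e^{zN}.\tilde F$ is split, that $g(y)\in\mathrm G$ is bounded on $Gr^W$, and that $e^{iyN}.F=g(y)e^{iyN}.\tilde F$. Then, in any fixed norm, $\|g(y)\|\ge Cy^{L-2}$ for some $C>0$ and all large $y$.*

**Definition 4.3.** An *hourglass* is a set of the form (1.1). A *shear* is a set $\sigma\cup\tau\cup\rho\subset\mathbb Z^2$ such that

- one of $\sigma,\tau$ has one element and the other has two;
- the set of differences $\tau-\sigma$ is $\{(0,-w),(-1,1-w)\}$ for some $w\ge1$;
- $\rho=\sigma+(1,1)$ or $\rho=\tau-(1,1)$.

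**Theorem 4.4.** *Let $\Sigma\subset\mathbb Z^2$ be finite and invariant under $(p,q)\mapsto(q,p)$. The following are equivalent.*

*(i) $\Sigma$ contains no hourglass.*

*(ii) Every admissible nilpotent orbit supported in $\Sigma$ satisfies (P).*

*(iii) Every such orbit satisfies (P) with $\tilde F=\hat F$ and an $\mathbf H$-valued function $g^*$. Moreover $g^*$ obeys (4.1c), and $g^*(\infty)=e^\zeta$ with $\zeta\in\mathfrak h\cap\ker(\operatorname{ad}N)\cap\Lambda_{(\hat F,{}^rW)}$.*

*Furthermore, (P) fails for some orbit in $\mathcal M$ whenever the Hodge numbers of $\mathcal M$ are $\ge2$ on an hourglass.*

**Theorem 4.5.** *The isometry $g$ of Theorem (4.1) has the properties (4.4iii) for all admissible nilpotent orbits supported in $\Sigma$ if and only if $\Sigma$ contains neither an hourglass nor a shear.*

Hourglasses and shears have width at least $3$. Hence:

**Corollary 4.6.** *If $L\le2$, then $g$ has the properties (4.4iii), whatever the Hodge numbers.*

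This recovers assertions (a)–(c) of [P, Theorem (4.2)]. In type (I) we have $N=N_0$. In type (II), $g$ acts trivially on the two outer graded pieces, and so commutes with $N_{-2}$.

**Corollary 4.7.** *Let $(N_1,\dots,N_r;F)$ generate an admissible nilpotent orbit, and put $N(y)=\sum y_jN_j$. For some $a$ there is a real analytic map $g:(a,\infty)^r\to\mathbf H$ which carries $e^{iN(y)}.\hat F$ isometrically to $e^{iN(y)}.F$. On this whole domain $g=\sum_{k\ge-d}g_k(y)$, where $g_k(y)$ is homogeneous of degree $-k$ and satisfies (4.1b) for $N(y)$.*

*Remark.* Theorem (4.4) classifies supports. For an individual space $\mathcal M$, it decides (P) unless the support contains hourglasses and each of them meets a Hodge number equal to $1$. In Corollary (4.7), no bound on $g_k(y)$ is claimed as $y_i/y_j\to\infty$.

## §5. Nahm's Equation

We first check uniqueness in Theorem (4.1). Given two such functions $g$ and $\tilde g$, the map $k=y^{H/2}Gr(g^{-1}\tilde g)y^{-H/2}$ preserves the Hodge types of $F_oGr^W$. Since $H$ has no component of type $(0,0)$, condition (2) gives $dk/dy=0$. Then $k=1$ by (3), and $\tilde g=g$ by (1).

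To construct $g$, put $t=y^{-1/2}$ and
$$g(y)=y^{-\hat Y/2}\gamma(t)\,y^{\hat Y/2}.\tag{5.1}$$
Let $D_n=\frac12(n+\operatorname{ad}\hat Y)$. Under (5.1), a term $At^n$ with $D_nA=kA$ corresponds to $Ay^{-k}$. Thus the derivation $D(At^n)=(D_nA)t^n$ corresponds to $-y\,d/dy$. The constant $\delta$ corresponds to $\delta(t)=\sum_{n\ge2}\delta_nt^n$, where $\delta_n$ is the component of $\delta$ of $\hat Y$-weight $-n$.

The real automorphism $y^{-\hat Y/2}$ preserves $W$ and normalizes $\mathbf H$. It carries $F_1$ to $e^{iyN}.\hat F$, and $e^{i\delta(t)}.F_1$ to $e^{iyN}.F$. Apply the notation of Lemma (2.2) to $(\mathfrak g,F_1,W)$. By Theorem (2.1a), conditions (1)–(3) and (a) follow once we have an analytic solution of
$$\gamma:=e^{x}e^{i\lambda}=e^{i\delta(t)}e^{\phi},\qquad \pi(\gamma^{-1}D\gamma)=0,\tag{5.2}$$
with $x(t)\in\mathfrak g_{\mathbb R}$, $\lambda(t)\in\Lambda_{\mathbb R}$ and $\phi(t)\in F_1^0\mathfrak g$ vanishing at $t=0$.

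**Lemma 5.3.** *Such an analytic solution exists.*

*Proof.* By Lemma (2.2) and the implicit function theorem, the first equation, together with $\pi x=\kappa$, has a small solution which is analytic in $(t,\kappa)$. On substituting $\kappa=\kappa(t)$, the second equation becomes
$$J(t,\kappa)\,t\kappa'+E(t,\kappa)=0,$$
with $J$ and $E$ analytic and $J(0,0)=1$.

At $t=0$, the map $Gr(\gamma)$ is real and fixes $F_1Gr^W$, so it preserves Hodge types. Hence $E(0,\kappa)=\pi(\gamma^{-1}H\gamma-H)=0$. After division by $t$ we have a regular analytic differential equation, which we solve with $\kappa(0)=0$. ∎

By the Campbell–Hausdorff formula, (5.2) also makes sense formally in the following algebras.

**Lemma 5.4.** *Let $\mathfrak a=\prod_{n\ge1}\mathfrak a_nt^n$ be a Lie algebra containing $\delta(t)$, with each $\mathfrak a_n\subset\mathfrak g$ stable. Then (5.2) has a unique formal solution in $\mathfrak a$. The same holds in the quotient of $\mathfrak a$ by any ideal $\prod\mathfrak a'_nt^n$ with each $\mathfrak a_n'$ stable.*

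*Proof.* The coefficient of $t^n$ in (5.2) reads
$$x_n+i\lambda_n-\phi_n=Z_n,\qquad \pi(D_nx_n)=\pi(Z_n').\tag{5.5}$$
Here $Z_n$ is a Lie polynomial in the $\delta_m$ and the earlier coefficients. The element $Z_n'$ is a real Lie polynomial in the $x_m$ and $D_mx_m$ with $m<n$.

Suppose that $x_n+i\lambda_n-\phi_n=0$. Then the class of $x_n$ in $Gr_0^W$ has type $(0,0)$. As $H$ has types $(\pm1,\mp1)$, it follows that $\pi(D_nx_n)=\frac n2\pi x_n$. By Lemma (2.2), the homogeneous system (5.5) therefore has only the zero solution. The same lemma shows that it has as many equations as unknowns. ∎

In particular, the solution of Lemma (5.3) lies in every such algebra $\mathfrak a$.

## §6. Nilpotent Orbits of Arbitrary Type

Let $\mathfrak g(w,m)$ be the sum of the strings in $\mathfrak g$ with $Y$-weight $-w$ and highest weight $m$. On it, the eigenvalues of $D_n$ run from $(n-w-m)/2$ to $(n-w+m)/2$. By the Clebsch–Gordan rule,
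$$[\mathfrak g(v,l),\mathfrak g(w,m)]\subset\bigoplus_{m'\le l+m}\mathfrak g(v+w,m').$$
Let $\mathfrak g[n]$ be the sum of the eigenspaces of $\operatorname{ad}\Theta$ with eigenvalue $\theta$ such that $|\theta|\le n-2$ and $\theta\equiv n\bmod 2$. It contains $\delta_n$, and $D_n$ has integer eigenvalues on it. Define
$$c(w)=\max(w-1,0),\qquad c'(0)=-1,\qquad c'(w)=\max(w-2,0)\quad(w\ge1),$$
$$\mathfrak u_n=\mathfrak g[n]\cap\bigoplus_{w+m\le n+2c(w)}\mathfrak g(w,m),\qquad \mathfrak u'_n=\mathfrak g[n]\cap\bigoplus_{w+m\le n+2c'(w)}\mathfrak g(w,m).$$

**Lemma 6.1.** *These subspaces are stable. The space $\mathfrak u=\prod\mathfrak u_nt^n$ is a Lie algebra containing $\delta(t)$, and $\mathfrak u'=\prod\mathfrak u'_nt^n$ is an ideal in it. For $k\ge2$, $\operatorname{ad}N_{-k}$ maps $\mathfrak u_n\cap\mathrm{Lie}_{-1}$ into $\mathfrak u_n'$.*

*Proof.* For all $v,w\ge0$ we have
$$c(v)+c(w)\le c(v+w),\qquad c(v)+c'(w)\le c'(v+w).$$
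For $v,w\ge1$ we also have $c(v)+c(w)=c'(v+w)$. Moreover, $N_{-k}\in\mathfrak g(k,k-2)$ commutes with $\Theta$, and $k+(k-2)=2c(k)$. With the Clebsch–Gordan rule, this proves everything except $\delta_n\in\mathfrak u_n$.

In $\mathfrak g[n]/\mathfrak u_n$, all lowest weight vectors have $D_n<0$. So $N_0$ is injective on the kernel of $D_n$ in this quotient. The same is true of $N$, because $N-N_0$ lowers the $Y$-weight. Since $D_n\delta_n=0$ and $N.\delta_n=0$, the class of $\delta_n$ vanishes. ∎

The quotient is
$$\mathfrak q_n=\mathfrak u_n/\mathfrak u'_n\cong\mathfrak g[n]\cap\Big(\mathfrak g(0,n)\oplus\bigoplus_{w\ge2}\mathfrak g(w,n+w-2)\Big).$$
Put
$$\mathfrak t_n=\bigoplus_{k=0}^{n-1}\{A\in\mathfrak q_n: D_nA=kA,\ N^{k+1}.A=0\},$$
and let $\mathfrak s_n\subset\mathfrak u_n$ be the inverse image of $\mathfrak t_n$. By the Leibniz rule, $\mathfrak t=\prod\mathfrak t_nt^n$ is a Lie algebra. It contains the class of $\delta(t)$, and it is preserved by $N$, by conjugation, and by the projections to limit types.

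**Theorem 6.2.** *The coefficients $x_n,\lambda_n,\phi_n$ of the solution of (5.2) lie in $\mathfrak s_n$.*

*Proof.* By Lemmas (5.4) and (6.1), it suffices to find a solution of (5.2) in $\mathfrak u/\mathfrak u'$ which lies in $\mathfrak t$.

We first describe $\mathfrak t$ explicitly. Let $\mathfrak z_n$ be the space of lowest weight vectors in $Gr^W_0\mathfrak q_n$. It is the sum of its pieces $\mathfrak z^{-p,-q}$ of limit type $(-p,-q)$, where $p,q\ge1$ and $p+q=n$. Send a vector $A$ with $D_nA=kA$ to $(N_0^k.A)\,u^k/k!$. This identifies $Gr^W_0\mathfrak q_n$ with the $\mathfrak z_n$-valued polynomials of degree $\le n$. The identification preserves brackets, by the Leibniz rule. Under it, $N_0=\partial_u$ and $D=u\partial_u$.

On $W_{-1}\mathfrak q_n$ we have $N=N_0$, by Lemma (6.1). On its summand of weight $-w$, the eigenvalues of $D_n$ run from $1-w\le-1$ to $n-1$. Therefore, for $0\le k\le n-1$, the map $N^{k+1}$ sends the $k$-eigenspace of $D_n$ in $W_{-1}\mathfrak q_n$ bijectively onto the $(-1)$-eigenspace of $\mathfrak q_n$. So each vector of $Gr^W_0\mathfrak q_n$ with $D_n=k$ has a unique lift to $\mathfrak t_n$.

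Thus $\mathfrak t_n$ is identified with the polynomials of degree $\le n-1$. This identification respects brackets, conjugation, $N$ and limit types, and hence also $F_1=e^{iN}.\hat F$.

By (3.2), a polynomial with values in $\mathfrak z^{-p,-q}$ lies in $F_1^0$ if and only if $(u+i)^p$ divides it. It lies in $\bar F_1^0$ if and only if $(u-i)^q$ divides it. Hence
$$\mathfrak t_n=F_1^0\mathfrak t_n\oplus\bar F_1^0\mathfrak t_n=(\mathfrak t_n)_{\mathbb R}\oplus F_1^0\mathfrak t_n .$$
So we can solve $e^x=e^{i\delta(t)}e^\phi$ inductively, with $x\in\mathfrak t_{\mathbb R}$ and $\phi\in F^0_1\mathfrak t$. We take $\lambda=0$.

It remains to check the second equation of (5.2), which only involves $Gr_0^W$. Since $\delta(t)$ does not depend on $u$,
$$\omega:=e^{-x}\partial_ue^{x}=e^{-\phi}\partial_ue^{\phi}.$$
The first expression is real, and the second lies in $F_1^{-1}$. The coefficient of $t^n$ in $\omega$ has degree $\le n-2$. Its component in $\mathfrak z^{-p,-q}$ is therefore a constant multiple of $(u+i)^{p-1}(u-i)^{q-1}$. Because
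$$4iu=(u+i)^2-(u-i)^2,$$
the element $e^{-x}De^x=u\omega$ has only the types $(1,-1)$ and $(-1,1)$. So it is killed by $\pi$. ∎

*Proof of Theorem (4.1b).* The space $\mathfrak s_n$ is preserved by $N$ and $D_n$. A vector of $\mathfrak s_n$ with $D_n=-j<0$ lies in $\mathfrak u'_n$, where $D_n\ge-c'(w)$ in $Y$-weight $-w$. Hence
$$\{A\in\mathfrak s_n: D_nA=-jA\}\subset\mathrm{Lie}_{-j-2}\qquad(j\ge1).\tag{6.3}$$
Since $N$ lowers $D_n$ by one, the Laurent series in $y^{-1}$ which correspond to $x$ and $\lambda$ satisfy the condition in (b).

For a series $A(y)$ preserving $W$, this condition says that the coefficient of $y^j$ in $e^{syN}A(y)e^{-syN}$ lies in $\mathrm{Lie}_{-j-2}$, for all $j\ge1$ and $s\in\mathbb C$. It is thus preserved by sums and products. Each coefficient of $g^{\pm1}$ involves only finitely many terms of the exponential series for $\gamma^{\pm1}$, so (b) follows. Convergence near $\infty$ follows from Lemma (5.3). ∎

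*Proof of Theorem (4.1c).* We have $e^{-iN}\gamma e^{iN}=e^{i\delta(t)}e^{\psi}$, where $\psi_n\in\hat F^0\mathfrak g\cap\mathfrak g[n]$. A limit type $(r,s)$ occurring in $\psi_n$ has $r\ge0$ and $r-s\le n-2$, so $D_n\ge1$ on it. Therefore
$$e^{-iyN}g(y)e^{iyN}=e^{i\delta}+O(y^{-1}).$$
Now compare constant terms. ∎

*Proof of Theorem (4.1d).* For $y\notin\Omega$, the three opposed filtrations $W$, $e^{iyN}.F$ and $e^{-iyN}.\bar F$ have a Deligne bigrading. Its projectors $P_{p,q}(y)$ are holomorphic in $y$. The projectors $\hat P_{p,q}(y)$ of the split orbit are holomorphic for $y\ne0$, since they are conjugate by $y^{-\hat Y/2}$ to their values at $y=1$.

Differentiate $g\hat P_{p,q}=P_{p,q}g$, multiply on the right by $\hat P_{p,q}$, and sum over $(p,q)$. By condition (2),
$$g'=Ag-g\hat A,\qquad A=\sum P_{p,q}'P_{p,q},\quad \hat A=\sum\hat P'_{p,q}\hat P_{p,q}.\tag{6.4}$$
(These are the adiabatic connections of [K].) The equation is linear and regular outside $\Omega$, and $g$ is single valued near $\infty$. So $g$ is holomorphic for $|y|>y_0$. Since $\det g=1$, the same holds for $g^{-1}$. Property (a) extends by analytic continuation.

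Conversely, suppose that one of the series converges for $|y|>y_1>0$. By analytic continuation, $Gr(g)$ is invertible there. It carries the opposed pair $(e^{iyN}.\hat F,\ e^{-iyN}.\bar{\hat F})$ on $Gr^W$ to $(e^{iyN}.F,\ e^{-iyN}.\bar F)$. Hence $y_0\le y_1$. ∎

*Proof of Corollary (4.7).* By [Ka], ${}^rW$ is the same for all $N(v)$ with $v\in\mathbb R^r_{>0}$. Hence so are $\delta$ and $\hat F$. On $Gr^W$, the Hodge norm of $\delta_n$ at $F_1=e^{iN(v)}.\hat F$ is homogeneous of degree $-n/2$ in $v$. It is bounded for large $\min v_j$, because monodromy invariant flat sections of a polarized variation have bounded norm [CKS, Theorem (5.21)]. So it tends to zero as $\min v_j\to\infty$.

Choose $a$ such that $\|e^{2i\delta(t)}-1\|<1$ on $Gr^W$ whenever $\min v_j>a$ and $t\in\mathbb C$, $|t|\le1$. On $Gr^W_k$, the spaces $F_1^p$ and $\bar F_1^{k-p+1}$ are orthogonal complements. Hence $e^{i\delta(t)}.F_1$ and $e^{-i\delta(t)}.\bar F_1$ remain opposed. This means that $y_0<1$ for the orbit $e^{zN(v)}.F$.

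Define $g(v)$ to be the value at $y=1$ of the function which Theorem (4.1) attaches to this orbit. Homogeneity follows from uniqueness. Analyticity follows from Lemma (5.3) and equation (6.4), with $v$ as a parameter. ∎

## §7. Nilpotent Orbits without Hourglasses

In this section the orbit is supported in a set $\Sigma$ which contains no hourglass. Put
$$\mathfrak r_n=\bigoplus_{k\ge0}\{A\in\mathfrak g[n]: D_nA=kA,\ N^{k+1}.A=0\},\qquad\mathfrak r=\prod\mathfrak r_nt^n .$$
This is a Lie algebra containing $\delta(t)$. It is preserved by $N$, by conjugation, and by the projections to limit types.

To prove (4.4iii), it suffices to find a convergent solution in $\mathfrak r$ of
$$e^{x^*}e^{\mu}=e^{i\delta(t)}e^{\phi^*},\qquad x^*\in\mathfrak g_{\mathbb R},\quad\mu\in\mathrm{Lie}_{-2},\quad\phi^*\in F_1^0\mathfrak g.\tag{7.1}$$
Indeed, let $g^*$ correspond to $e^{x^*}e^\mu$ under (5.1). It is $\mathbf H$-valued, and it satisfies (P) by the Leibniz rule. The proof of (4.1c) applies to it unchanged. The terms of $x^*$ and $\mu$ with $D=0$ lie in the nilpotent algebra $\mathfrak h\cap\ker(\operatorname{ad}N)\cap\Lambda_{(\hat F,{}^rW)}$, which gives the assertion about $g^*(\infty)$.

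**Lemma 7.2.** *No nonzero endomorphism of $Y$-weight $-w\le-3$ has limit type $(r,s)$ with $r,s\ge-1$.*

*Proof.* Decompose $V$ into strings. Such an endomorphism has a nonzero component from a string of weight $k$ to one of weight $k-w$. Let the first indices of their $F_o$-types fill the intervals $[\alpha,\beta]$ and $[\alpha',\beta']$. By (3.2),
$$-1\le r\le\beta'-\alpha,\qquad -1\le s\le\beta-\alpha'-w .$$
So there is an integer $p\in[\alpha,\beta]$ with $p-1\in[\alpha',\beta']$, and $(\beta-p)+(p-1-\alpha')\ge w-2$. Choose $0\le a\le\beta-p$ and $0\le b\le p-1-\alpha'$ with $a+b=w-2$. For $q=k-p-a$, the hourglass (1.1) then lies in $\Sigma$, a contradiction. ∎

It follows that $N=N_0+N_{-2}$. Put $\nu=\operatorname{ad}N_{-2}$. This operator commutes with $sl_2$.

Let $S\subset\mathfrak g(w,m)$ be a string whose lowest weight vector has limit type $(-p,-q)$. Its highest weight vector has limit type $(q-w,p-w)$. Hence, by Lemma (7.2),
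$$\text{if }p,q\ge1,\text{ then }\ \nu^2S=0\ \text{ for }w=0,\quad\text{and}\quad\nu S=0\ \text{ for }w=1.\tag{7.3}$$

**Lemma 7.4.** *There is a convergent real series $x^*\in\mathfrak r$ with $x^*\equiv x$ modulo $\mathrm{Lie}_{-2}$.*

*Proof.* For an eigenvalue $\theta$ of $\Theta$ on $\mathfrak g[n]$, put $\ell=(n-|\theta|)/2\ge1$. Let $\mathfrak a_n\subset\mathfrak g[n]$ be spanned by $\mathfrak g[n]\cap\mathrm{Lie}_{-2}$ and, for each $\theta$, the $\theta$-eigenvectors killed by $\nu^{\ell+1}$. These spaces are stable. They form a Lie algebra because $\ell$ is superadditive in $(n,\theta)$.

Since $N_{-1}=0$, the components of $\delta_n$ of $Y$-weight $0$ and $-1$ are killed by $N_0$. By (7.3) they are killed by $\nu^2$, so $\delta_n\in\mathfrak a_n$. By Lemma (5.4), $x_n\in\mathfrak a_n$.

Let $A\ne0$ be a component of $x_n$ in $\mathfrak g(w,m)$, where $w\le1$, with $\Theta=\theta$ and $D_n=k$. Put $k_0=(n-w-m)/2$. Then $k_0\ge0$, because $x_n\in\mathfrak u_n$, and $N_0^{k-k_0+1}.A=0$. By the binomial formula, $A\in\mathfrak r_n$ as soon as $\nu^{k_0+1}A=0$.

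If $k_0\ge\ell$, this holds because $x_n\in\mathfrak a_n$. If $k_0<\ell$, then both indices of the lowest limit type in the string through $A$ are $\le k_0-\ell<0$. So by (7.3) it holds again, unless $w=k_0=0$.

In the remaining case $m=n$, and $k\le n-1$ by Theorem (6.2). Thus $A=N_0.B$ for a unique $B\in\mathfrak g(0,n)$ with $D_nB=(k+1)B$. We have $N_0^{k+2}.B=0$ and $\nu^2B=0$. Therefore
$$N^{k+1}.\big(A-(k+1)\nu B\big)=(k+1)N_0^{k+1}.\nu B-(k+1)N_0^{k+1}.\nu B=0 .$$

Let $x_n^*$ be the sum of all the components $A$, with those in the last case replaced by $A-(k+1)\nu B$. This rule commutes with conjugation. The last case occurs for only finitely many $n$, so $x^*$ converges. ∎

*Proof of Theorem (4.4), (i)$\Rightarrow$(iii).* Let $\mathfrak m$ be the image under $e^{i\operatorname{ad}N}$ of the sum of the limit types $(r,s)$ in $\mathfrak g$ with $r<0$. Then $\mathfrak g=\mathfrak m\oplus F_1^0\mathfrak g$, and the two projections preserve both $\mathfrak r_n$ and $\mathrm{Lie}_{-2}$. By the inverse function theorem,
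$$e^{-x^*}e^{i\delta(t)}=e^\mu e^{-\phi^*},$$
with $\mu(t)\in\mathfrak m$ and $\phi^*(t)\in F_1^0\mathfrak g$ analytic. By induction on the coefficients, $\mu,\phi^*\in\mathfrak r$. Modulo $\mathrm{Lie}_{-2}$, the left side equals $e^{-\phi}$, so $\mu\in\mathrm{Lie}_{-2}$. This solves (7.1). ∎

*Proof of Theorem (4.5), sufficiency.* Suppose that $\Sigma$ also contains no shear. Using the Jordan form of $N_{-2}$, decompose $V$ and $\mathfrak g$ into *blocks*. A block is the sum of a string and all its successive images under $N_{-2}$. We choose the decompositions so that conjugation permutes the blocks.

Let $S\subset\mathfrak g(w,m)$ be a string with lowest limit type $(-p,-q)$. We claim that
$$\text{if }w\ge1\text{ and }\nu S\ne0,\text{ then }p,q\notin[1,m].\tag{7.5}$$
By conjugation, it suffices to exclude $1\le p\le m$. In that case $S$ contains the $F_o$-types $(0,-w)$ and $(-1,1-w)$. It projects nontrivially to some $\operatorname{Hom}(S',S'')$ which is not killed by $\nu$, where $S'$ and $S''$ are among the chosen strings of $V$.

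Let $\sigma$ and $\tau$ be the sets of $F_o$-types of $S'$ and $S''$. Either $S'\subset\operatorname{Im}N_{-2}$ or $N_{-2}S''\ne0$. So $\Sigma$ contains $\sigma+(1,1)$ or $\tau-(1,1)$. Walk by unit steps in $\sigma\times\tau$ from a pair with difference $(-1,1-w)$ to a pair with difference $(0,-w)$. Some single step passes between these two differences, and that step exhibits a shear. This proves (7.5).

We now show by induction that $x_n,\lambda_n,\phi_n\in\mathfrak r_n$, so that the solution of (5.2) solves (7.1). By induction, the elements $Z_n$ and $Z_n'$ in (5.5) lie in $\mathfrak r_n$. The system (5.5) splits over the stable spaces $\mathcal B+\bar{\mathcal B}$, where $\mathcal B\subset\mathfrak g[n]$ is a block. The spaces $\mathfrak r_n$ and $\mathfrak s_n$ split in the same way. The component of the solution in $\mathcal B+\bar{\mathcal B}$ lies in $\mathfrak r_n$ in each of the following cases.

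- If $\mathcal B\subset\mathfrak r_n$, there is nothing to prove. If $\mathcal B\cap\mathfrak r_n=0$, the component is zero, by uniqueness.
- If $\mathcal B\subset\Lambda_{(F_1,W)}$, then $\phi_n$ has no component there, and the components of $x_n$ and $\lambda_n$ are the real and imaginary parts of that of $Z_n$.
- If $\mathcal B\cap\mathrm{Lie}_{-3}=0$, then $\mathcal B\cap\mathfrak s_n\subset\mathfrak r_n$ by (6.3), and Theorem (6.2) applies.

These cases are exhaustive. Write $\mathcal B=S\oplus\nu S\oplus\dots\oplus\nu^eS$, with $S$ as above and $\nu^eS\neq0$. If $m=0$ or $e=0$, then $N$ has a single Jordan block on $\mathcal B$, so $\mathcal B\cap\mathfrak r_n$ is $0$ or $\mathcal B$. If $\min(p,q)+e\le1$, then $|p-q|\le n-2$ gives $D_n\ge0$ on $\mathcal B$, so $\mathcal B\subset\mathfrak r_n$.

Otherwise $m,e\geq1$ and $\min(p,q)+e-1\ge1$. Apply (7.5) successively to $\nu^{e-1}S,\nu^{e-2}S,\dots$.

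- If $w\ge1$, we obtain $p,q>m$, so $\mathcal B\subset\Lambda_{(F_1,W)}$.
- If $w=0$ and $e\ge2$, we obtain $p,q\ge m$, which contradicts $p+q=m\ge1$.
- If $w=0$ and $e=1$, then $\mathcal B\cap\mathrm{Lie}_{-3}=0$. ∎

## §8. Obstructions

**Theorem 8.1.** *Let $e^{zN}.F$ be an admissible nilpotent orbit with $N_{-2}=0$ and $N\ne N_0$. Then (P) holds for at most one of the orbits $e^{zN}.(e^{icN}.F)$, $c\in\mathbb R$.*

*Proof.* Suppose that it holds for two values $c'$ and $c''=c'+c$, where $c\ne0$. Let $g_{(1)},g_{(2)}$ be the functions and $F',F''$ the split filtrations. By Lemma (3.3) we may assume that both have grading $\hat Y$. They then give the same $Y$ and the same $sl_2$-triple. We take all types with respect to $F''$.

Let $\mathcal R$ be the algebra of series of the form occurring in (P). It is preserved by $y\mapsto y+c$ and contains $\hat Y/y$. Hence
$$(1+c/y)^{\hat Y/2}\,g_{(1)}(y+c)^{-1}g_{(2)}(y)$$
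is a unit of $\mathcal R$. Under (5.1), it corresponds to a Laurent series $\chi(t)$ which carries $e^{iN}.F''$ to $e^{iN}.F'$.

The series $\chi^{-1}t\,d\chi/dt$ again corresponds to an element of $\mathcal R$. Let $Z$ be its coefficient of $t^2$, and let $B$ be the component of $Z$ of limit type $(0,0)$. As $Bt^2$ corresponds to $By^{-1}$, we have $N^2.B=0$. Write $B=\sum_{j\ge0}B_{-j}$ according to $Y$-weights.

On $Gr^W$, the map $\chi$ is the product of $(1+ct^2)^{Y/2}$ and a real isometry of $Q$. So $Gr(Z)=cY+\kappa$, where $\kappa$ is a real infinitesimal isometry of Hodge type $(0,0)$ at $e^{iN}.F''$.

The element $B_0-cY$ has $H$-weight zero and is killed by $N_0^2$. It thus lies in $\mathfrak g(0,0)\oplus\mathfrak g(0,2)$. In a string of $\mathfrak g(0,2)$ with $\Theta=0$, the vector of Hodge type $(0,0)$ is $u^2+1$, which has no component of $H$-weight zero. Therefore $B_0=cY+\kappa_0$, where $\kappa_0$ is the $sl_2$-invariant part of $\kappa$. Since $\kappa_0$ is skew for the Hodge metric, $\operatorname{ad}B_0$ is invertible in every nonzero $Y$-weight.

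Let $k\ge3$ be minimal with $N_{-k}\ne0$. The part of $N^2.B=0$ of $Y$-weight $-k$ is
$$N_0^2.B_{-k}+N_0.[N_{-k},B_0]=0 .$$
The first term lies in $\bigoplus_{m\ge k}\mathfrak g(k,m)$, because $B_{-k}$ has $H$-weight $k$. The second lies in $\mathfrak g(k,k-2)$. So both vanish. But $[N_{-k},B_0]$ is a nonzero highest weight vector of weight $k-2\ge1$, and $N_0$ does not kill it. This is a contradiction. ∎

*End of the proof of Theorem (4.4).* Clearly (iii) implies (ii). Suppose that $\Sigma$ contains the hourglass (1.1), and put $w=a+b+2\ge3$.

Let $U_{a,b}$ have a real basis $e_0,\dots,e_{w-1}$, with $Ne_j=e_{j+1}$ and $e_w=0$. Give $e_j$ the limit type $(a-j,a-j)$. Let $W$ be graded by the operator $Y$ which equals $a$ on $e_0,\dots,e_a$ and $-b-2$ on the remaining vectors. The graded pieces are the standard polarized SL₂-orbits $\operatorname{Sym}^a$ and $\operatorname{Sym}^b(b+1)$, so this is a split orbit. The map $N-N_0$, which sends $e_a$ to $e_{a+1}$, commutes with $N_0^+$. Thus $Y$ is the grading of Theorem (3.1), and $N=N_0+N_{-w}$ with $N_{-w}\neq0$.

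Tensor $U_{a,b}$ with a constant polarized Hodge structure of types $(p,q)$ and $(q,p)$, of rank one if $p=q$ and of rank two otherwise. The result is supported on the hourglass and its conjugate, with Hodge numbers $\le2$. By Theorem (8.1), some translate of it violates (P). Hence (ii) implies (i). Adding a constant summand which is split over $\mathbb R$ preserves the hypothesis of Theorem (8.1), and this proves the last assertion. ∎

*Proof of Theorem (4.2).* Take the split orbit $e^{zN}.\hat F$ on $U_{0,L-2}$, and put $F=e^{iN}.\hat F$ and $m=L-1$. (For $L=3$, the classifying space is Example III of [KNU2].) The nonzero graded pieces of ${}^rW$ have rank one, so a split limit filtration is determined by its grading. By Lemma (3.3), we may therefore assume that $\tilde F=\hat F$. After changing the sign of $g(y)$ where necessary,
$$g(y)\,e^{iyN}e_0=e^{i(y+1)N}e_0 .\tag{8.2}$$

Let $g_{lj}$ be the coefficient of $e_l$ in $g(y)e_j$. For $l,j\ge1$ these are real and bounded. On $W_{-L}$, the map $k=(y+1)^{H/2}g(y)y^{-H/2}$ is real and preserves $Q$ and $F_o$. It is thus orthogonal for the Hodge metric at $F_o$, in which the $e_j$ are mutually orthogonal.

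Since $He_j=(L-2j)e_j$ for $j\ge1$, we have $k_{mj}=O(y^{j-m})$. Hence $|k_{mm}|=1+O(y^{-2})$, and
$$|g_{mm}|=(1+1/y)^{(m-1)/2}+O(y^{-2}).$$

Now take the coefficient of $e_m$ in (8.2), divide by $i^m$, and take real parts. The term containing $g_{m,m-1}$ drops out, and we obtain
$$m!\,\operatorname{Re}(i^{-m}g_{m0})=(y+1)^m-g_{mm}y^m+O(y^{m-2})\ \ge\ \tfrac{m+1}{2}\,y^{m-1}+O(y^{m-2}).$$
As $m-1=L-2$, this proves the theorem. ∎

*Proof of Theorem (4.5), necessity.* Hourglasses are excluded by Theorem (4.4). Suppose that $\Sigma$ contains a shear. Take strings with $F_o$-types $\sigma$, $\tau$ and $\rho$, and let $N_{-2}$ join the third isomorphically to the one of which it is a translate. This gives two blocks $U'$ and $U''$, containing $\sigma$ and $\tau$ respectively. We obtain a split orbit, supported in $\Sigma$, on
$$V=U'\oplus U''\oplus\bar U'\oplus\bar U''.$$

The space $\mathcal B=\operatorname{Hom}(U',U'')$ has a basis $\eta,\ N_0.\eta,\ \nu\eta,\ N_0.\nu\eta$. Here $\nu=\operatorname{ad}N_{-2}$, and $\eta$ has $Y$-weight $-w$ and limit type $(0,1-w)$. The vector $\xi=N_0.\eta-\nu\eta$ commutes with $N$ and has limit type $(-1,-w)$. So for $\delta=\xi+\bar\xi$, the filtration $F=e^{i\delta}.\hat F$ defines an admissible nilpotent orbit.

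The first nontrivial equation (5.5) occurs for $n=w+1$, and reads $x_n+i\lambda_n=i\delta+\phi_n$. Hence
$$2i\lambda_n=2i\delta+\phi_n-\bar\phi_n .$$
Consider the components of Hodge type $(0,-w)$ in $Gr^W_{-w}\mathcal B$. Those of $\lambda_n$ and $\bar\phi_n$ vanish, while that of $\delta$ does not, by (3.2). So $\phi_n$ has a nonzero component in $F_1^0\mathcal B=\mathbb C\,e^{i\operatorname{ad}N}\eta$.

Consequently, the coefficient $i\delta+\phi_n$ of $t^n$ in $\gamma$ contains a nonzero multiple of $N^2.\eta=2N_0.\nu\eta$. On this vector $D_n=-1$. Thus $g_{-1}\ne0$, and $g$ does not satisfy (P). ∎
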